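# On the Cauchy problem for mixed hyperbolic-kinetic systems and wave–current interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quasilinear first order systems coupled to a Vlasov equation through gradients, for which energy estimates lose two derivatives. We prove local well-posedness in Sobolev spaces, in any dimension and for large data with compact support in the kinetic variable, under a pointwise condition on a dispersion function. This condition allows undamped waves. Conversely, one unstable root at one point rules out well-posedness.

We apply these results to the two standard models coupling spectral wave action to a depth-averaged current. Both are well-posed for broad spectra and ill-posed for narrow ones (for one model, outside finitely many relative depths). The transition occurs when the wave action is of the order of the squared bandwidth.

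## 1. Introduction and main results

### 1.1. System and notations

We consider, for $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, the system

$$
\left\{\begin{aligned}
&\partial_tV+\sum_{j=1}^d\big(A_j(V,\rho)\,\partial_jV+B_j(V,\rho)\,\partial_j\rho\big)=f(x,V,\rho),\\
&\partial_tN+\nabla_kH(V,k)\cdot\nabla_xN-\nabla_x[H(V,k)]\cdot\nabla_kN=0,\\
&\rho=\int\varphi(V,k)\,N\,dk .
\end{aligned}\right.\tag{HK}
$$

The terms have the following meaning.

- The field $V(t,x)$ describes a continuous medium. It takes values in an open set $\mathcal O\subset\mathbb R^n$.
- The real function $N(t,x,k)$ is a density of particles or of wave packets. The variable $k$ lies in an open set $\Omega\subset\mathbb R^d$.
- The Hamiltonian $H$ and the weight $\varphi$, valued in $\mathbb R^{n'}$, are smooth and real on $\mathcal O\times\Omega$.
- The matrices $A_j,B_j$ and the source $f$ are smooth and real for $(V,\rho)\in\mathcal O\times\mathbb R^{n'}$.

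For all data and solutions, it is understood that $V$ stays in a compact subset of $\mathcal O$ and that $N$ is supported in a compact subset of $\mathbb T^d\times\Omega$.

Each of the two evolution equations requires one more derivative of the other unknown. The classical theory of hyperbolic systems therefore does not apply. Bian, Després, Fournet and Grenier [BDFG] studied the linear stability of one-dimensional systems of this type, which they call *mixed hyperbolic-kinetic*. The nonlinear well-posedness of such couplings is described as open in a contribution to [Wa]. We answer this question for (HK), except in threshold cases.

### 1.2. Assumptions and main results

A *state* is a pair $(V,N)$ with $V\in\mathcal O$ and $N\in C^3_c(\Omega)$. For $\operatorname{Re}z>0$ and $\omega\in\mathbb S^{d-1}$, we set

$$
\mathsf K(z,\omega)=\int\partial_V\varphi\,N\,dk+\int\varphi\,\partial_VH\,\frac{i\omega\cdot\nabla_kN}{z+i\omega\cdot\nabla_kH}\,dk,
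\qquad
E(z,\omega)=zI+i\sum_j\omega_j(A_j+B_j\mathsf K).
$$

Here $\varphi$ is a column and $\partial_VH$ is a row. The principal part of the linearization at this state has modes $e^{\lambda(zt+i\omega\cdot x)}$, $\lambda>0$, exactly when $\det E(z,\omega)=0$.

We make two structural assumptions.

**(A1)** $\det\nabla_k^2H\neq0$ on $\mathcal O\times\Omega$.

Under (A1), $E$ extends to $\operatorname{Re}z=0$, and is as smooth there as $N$ allows (Lemma 3.1).

**(A2)** There are an integer $p\ge0$ and a smooth function $u(V,\rho)\in\mathbb R^d$ such that $\operatorname{rank}E(-i\omega\cdot u,\omega)\le n-p$ for all states and all $\omega$.

Assumption (A2) records $p$ transported quantities, such as vorticity or entropy. It is empty if $p=0$. The *dispersion function* is

$$\mathscr D(z,\omega)=\frac{\det E(z,\omega)}{(z+i\omega\cdot u)^p}.$$

**Definition 1.1.** A datum $(V^0,N^0)$ satisfies **(P)** if, for all $x$ and $\omega$, every zero $z$ in $\{\operatorname{Re}z\ge0\}$ of the dispersion function of the state $(V^0(x),N^0(x,\cdot))$ is simple, purely imaginary and *non-resonant*. The last property means that

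$$z+i\omega\cdot\nabla_kH(V^0(x),k)\ne0\ \text{ whenever }(x,k)\in\operatorname{supp}N^0,\qquad z+i\omega\cdot u\neq0\ \text{ if }p\ge1 .$$

Let $\mathcal U_\delta$ be the set of data within distance $\delta$ of $(V^0,N^0)$ in $H^m\times H^m$ whose kinetic part is supported within distance $\delta$ of $\operatorname{supp}N^0$.

**Theorem 1.2.** *Assume (A1) and (A2). There is $m_0=m_0(d,n)$ with the following property. Let $m\ge m_0$ be an integer and let $(V^0,N^0)\in H^m\times H^m$ satisfy (P). Then there are $T,\delta,C>0$ such that every datum $(V^{\rm in},N^{\rm in})\in\mathcal U_\delta$ generates a unique solution of (HK) with*

$$V\in C([0,T];H^{m-1}),\qquad N\in C([0,T];H^{m-2}).$$

*Its norm in these spaces is at most $C$. Any two such solutions satisfy*

$$\|\tilde V-V\|_{L^\infty L^2}+\|\tilde N-N\|_{L^\infty H^{-1}}\le C\big(\|\tilde V^{\rm in}-V^{\rm in}\|_{H^1}+\|\tilde N^{\rm in}-N^{\rm in}\|_{H^1}\big).\tag{1.1}$$

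By interpolation, the solution map is Hölder continuous with values in $C([0,T];H^\sigma)$ for every $\sigma<m-2$. The next result is a converse, which does not require the datum to be homogeneous.

**Theorem 1.3.** *For every $q\in\mathbb N$ there is $m_1=m_1(d,q)$ with the following property. Let $m\geq m_1$ and $(V^0,N^0)\in H^m\times H^m$. Assume that $\det E$ has a zero with $\operatorname{Re}z>0$ at some point $x_0$ and for some direction. Then there are no $T,\delta,C>0$ such that all data $(\tilde V^{\rm in},N^0)\in\mathcal U_\delta$ generate solutions on $[0,T]$ which are bounded by $C$ in $L^\infty H^{m-2}$ and satisfy*

$$\|\tilde V-V\|_{L^\infty L^2}+\|\tilde N-N\|_{L^\infty H^{-1}}\le C\|\tilde V^{\rm in}-V^0\|_{H^q},$$

*where $(V,N)$ is the solution issued from $(V^0,N^0)$.*

**Remark 1.4.** The general systems of [BDFG] correspond to $d=1$ and $H=k^2/2-\psi(V)$. The Vlasov–Benney equation corresponds to $\partial_tV+\operatorname{div}\int kN\,dk=0$ and $H=|k|^2/2+V$, with $p=1$ and $u=0$. In that case $\mathscr D$ is the usual Penrose function.

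Neither theorem covers the threshold cases, where $\mathscr D$ has no unstable zero but has a multiple or resonant imaginary zero. We have not tried to optimize $m_0$, nor the loss of derivatives between data and solutions.

### 1.3. Application to wave–current interaction

Let $d=2$, $\Omega=\mathbb R^2\setminus\{0\}$ and $V=(h,U)$. Here $h>0$ is the mean depth, $U$ is the current, and $N$ is the action density of surface gravity waves. We set

$$H=k\cdot U+\sigma(h,k),\qquad\sigma=\sqrt{g|k|\tanh(h|k|)},\qquad c=\nabla_k\sigma,\qquad\sigma_h=\partial_h\sigma,$$

$$Q=\int kN\,dk,\qquad\varpi=\int\sigma_hN\,dk,\qquad S=\int k\otimes c\,N\,dk+h\varpi I .$$

Let $b(x)$ be a smooth bottom. The *radiation stress* model couples the equation for $N$ to

$$\partial_th+\operatorname{div}(hU)=0,\qquad\partial_tU+U\cdot\nabla U+g\nabla(h+b)+h^{-1}\operatorname{div}S=0.\tag{RS}$$

The *vortex force* model couples it to

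$$\partial_th+\operatorname{div}(hU+Q)=0,\qquad\partial_tU+(\operatorname{curl}U)\Big(U+\frac Qh\Big)^\perp+\nabla\Big(g(h+b)+\frac{|U|^2}2+\varpi\Big)=0.\tag{VF}$$

The Doppler shift uses the Lagrangian mean current in (RS) and the Eulerian one in (VF); see [LMA] for a comparison.

**Theorem 1.5.** *Both models are of the form (HK) and satisfy (A1) and (A2) with $p=1$. Their dispersion functions are given by (8.1) and (8.2). Moreover:*

*(i) Given $0<h_-<h_+$ and $0<\kappa_-<\kappa_+$, there is $\varepsilon_0>0$ such that (P) holds as soon as $h_-\le h^0\le h_+$, $N^0$ is supported in $\{\kappa_-\le|k|\le\kappa_+\}$, and*

$$\big(\operatorname{diam}\operatorname{supp}N^0(x,\cdot)\big)^2\,\|\nabla_k^2N^0(x,\cdot)\|_{L^\infty}\le\varepsilon_0\quad\text{for all }x.$$

*(ii) Let $h_0>0$ and $k_0\ne0$. For (RS), assume that $h_0|k_0|$ is outside a certain finite set. Then there is $\varepsilon_1>0$ such that $\mathscr D$ has a zero with $\operatorname{Re}z>0$, for some $\omega$, at every state for which $h=h_0$, $N\ge0$ is supported in $\{|k-k_0|\le\ell\}$, and $\mathfrak a=\int N\,dk$ satisfies $0<\mathfrak a\le\varepsilon_1$ and $\ell^2\le\varepsilon_1\mathfrak a$.*

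No smallness is required of the current or of the variations of the depth. Consider spectra $\mathfrak a\,\ell^{-2}F((k-k_0)/\ell)$ with a fixed profile $F\geq0$. The Cauchy problem is well-posed for $\mathfrak a\ll\ell^2$ and ill-posed for $\ell^2\ll\mathfrak a\ll1$. In particular, there are ill-posed data with arbitrarily small wave energy.

Both models omit the Stokes correction to the frequency. Part (ii) is thus a statement about the models, not about the full water wave equations.

### 1.4. Overview on related works

**Singular Vlasov equations.** The Vlasov–Benney equation was solved in Sobolev spaces by Bardos and Besse [BB] for one-bump profiles in dimension one. Han-Kwan and Rousset [HKR] treated every dimension, assuming that the Penrose function stays away from zero. Ill-posedness near unstable homogeneous equilibria is proved in [HKN, Ba]. In one space dimension, Teshukov [Te] introduced a notion of hyperbolicity for integro-differential systems in which discrete and continuous characteristic speeds coexist.

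**Couplings with a fluid.** Ertzbischoff and Han-Kwan [EHK] proved local well-posedness for thick sprays in a viscous gas under a Penrose condition. There, viscosity removes sound waves from the principal part. The only undamped mode is the transport of the density, which factors out explicitly. Without viscosity, the results of [BDFG] are linear. Under (P), there may be any number of undamped waves, with speeds that depend on $N$ in a nonlocal and implicit way.

**Waves and currents.** The models of Section 1.3 go back to Longuet-Higgins and Stewart [LS], Whitham [Wh] and Hasselmann [Has]. With source terms added, they underlie coupled wave and storm surge codes such as [Di]. Their conservation laws, and depth-resolved versions, are studied in [VY, LMA].

Kirkeby and Halsne [KH] proved well-posedness for linear waves on a prescribed current. We know of no earlier existence theorem in finite regularity for the coupled spectral models. The mechanism in Theorem 1.5(ii) is the oblique modulational instability of [BR, Hay]. Its suppression by spectral width is analogous to Alber's criterion [Al].

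### 1.5. Strategy of the proof

We solve the Vlasov equation for a given $V$ and regard (HK) as an equation with memory for $V$ alone.

In **Sections 3 and 4**, we show that at top order $\rho$ is obtained from $V$ by an operator of order zero with symbol $\mathsf K$. We use, and prove again in our setting, the averaging estimate of [HKR]. We also use its refinement for kernels vanishing on the diagonal, and the system for two consecutive orders of derivatives of $N$, both as in [EHK].

In **Section 5**, we invert the operator with symbol $E$. The Penrose condition is used as an ellipticity condition in [HKR], and [EHK] factors the equation into an elliptic and a transport part. Here we split $E^{-1}$ into partial fractions, with one scalar hyperbolic term for each real characteristic speed and an elliptic remainder.

To do so, we expand symbols in powers of $\zeta=(z-1)/(z+1)$. This combines Laguerre expansions [We] with the decomposition into elementary symbols of [CM]. The resulting calculus is causal, works on a finite time interval, and needs only Lipschitz regularity in time. It is justified in the **Appendix**.

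**Section 6** ends the proof of Theorem 1.2 by a fixed point argument, with no regularization of the system. **Section 7** proves Theorem 1.3 by a wave packet construction in the tradition of Lax [La] and Mizohata [Mi]. **Section 8** proves Theorem 1.5.

## 2. Preliminaries

### 2.1. A class of fields

Until the end of Section 6, $(V^0,N^0)$ satisfies (P), $(V^{\rm in},N^{\rm in})\in\mathcal U_\delta$, $\delta,T\le1$ and $s=m-1$. Let $\Lambda$ be the Fourier multiplier $\max(|\xi|,1)$. We set

$$\|W\|_{H^\sigma}=\|\Lambda^\sigma W\|_{L^2},\qquad X^\sigma=L^2(0,T;H^\sigma(\mathbb T^d)).$$

Let $R_1=\|V^0\|_{H^s}+2$. A second constant $R_2$, depending only on $R_1$ and the fixed data, is chosen in Section 6. Define

$$\mathfrak B_T=\big\{V:\ V(0)=V^{\rm in},\ \|V\|_{L^\infty H^s}\le R_1,\ \|\partial_tV\|_{L^\infty H^{s-2}}\le R_2\big\}.$$

Choose a compact neighborhood $\mathcal O_0\subset\mathcal O$ of $V^0(\mathbb T^d)$. Choose also two compact neighborhoods $\Omega_1\Subset\operatorname{int}\Omega_0\subset\Omega$ of the projection of $\operatorname{supp}N^0$. We multiply $H$ by a compactly supported cutoff equal to $1$ near $\mathcal O_0\times\Omega_0$. We multiply $\varphi$ by a cutoff which equals $1$ on $\mathcal O_0\times\Omega_1$ and vanishes for $k\notin\Omega_0$.

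For $V\in\mathfrak B_T$, we write

$$\mathsf H=H(V(t,x),k),\qquad v=\nabla_k\mathsf H,\qquad\{N,\mathsf H\}=v\cdot\nabla_xN-\nabla_x\mathsf H\cdot\nabla_kN,\qquad\mathcal T=\partial_t+\{\cdot,\mathsf H\}.$$

Let $N$ solve $\mathcal TN=0$ with $N(0)=N^{\rm in}$, and let $\rho$ be its moment. The vector field of $\mathcal T$ is divergence free and bounded in $H^{s-1}$. Standard transport theory [BCD, Chapter 3] gives $N\in C([0,T];H^{s-1})$ and

$$\|N\|_{L^\infty H^{s-1}}+\|\partial_tN\|_{L^\infty H^{s-2}}\le C(R_1).\tag{2.1}$$

The support of $N(t)$ is within $C(R_1)t$ of that of $N^{\rm in}$. For small $\delta$ and $T$, the field $V$ thus stays in the interior of $\mathcal O_0$, and $N$ is supported in the interior of $\mathbb T^d\times\Omega_1$. The cutoffs then have no effect.

System (HK) becomes $\partial_tV+\mathcal F(V)=0$, where

$$\mathcal F(V)=\sum_j(A_j\partial_jV+B_j\partial_j\rho)-f,\qquad\|\mathcal F(V)\|_{L^\infty H^{s-2}}\le C(R_1).\tag{2.2}$$

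**Convention.** Constants may depend on $R_1$, $R_2$ and $(V^0,N^0)$, but not on $T$, on the datum in $\mathcal U_\delta$, or on $V\in\mathfrak B_T$.

A function is called *regular* if it is Lipschitz in $t$ with values in $C^M$ of its other variables, with norm bounded by such a constant. The functions $V$ and $N$ are regular with $M=s-d-3$. We lower $M$ finitely many times, in a way that depends only on $d$ and $n$, and in the end we only need $M$ to exceed a dimensional constant. This determines $m_0$.

### 2.2. Causal pseudodifferential operators

We identify $\{\operatorname{Re}z\ge0\}\cup\{\infty\}$ with the closed unit disc $\mathbb D$ through $\zeta=(z-1)/(z+1)$. A *symbol* is a regular matrix function $a(t,x,\zeta,\omega)$ on $[0,T]\times\mathbb T^d\times\mathbb D\times\mathbb S^{d-1}$ which is holomorphic for $|\zeta|<1$.

Symbols form an algebra. If $a$ vanishes at $\zeta=\zeta_*(t,x,\omega)$ and $\zeta_*$ is regular, then

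$$\frac a{\zeta-\zeta_*}=\int_0^1\partial_\zeta a\big(\zeta_*+\theta(\zeta-\zeta_*)\big)\,d\theta\quad\text{is a symbol.}\tag{2.3}$$

Set $\omega(\xi)=\xi/|\xi|$ for $\xi\neq0$, and $\omega(0)=(1,0,\dots,0)$. Introduce

$$\mathcal W=\{W\in X^0:\ \partial_tW\in X^{-1},\ W(0)=0\},\qquad L_0=\partial_t+\Lambda,\qquad G_0F=\int_0^te^{-(t-t')\Lambda}F(t')\,dt'.$$

Then $G_0:X^{-1}\to\mathcal W$ is the inverse of $L_0$. Let $Z=I-2\Lambda G_0$ and $e_l=e^{il\cdot\omega(D)}$ for $l\in\mathbb Z^d$. If $\mu$ is the Laplace variable dual to $t$, the symbol of $Z$ is $(\mu-\Lambda)/(\mu+\Lambda)$. Plancherel's theorem and causality give $\|Z\|\le1$ on each $X^\sigma$.

Every symbol has a rapidly convergent expansion $a=\sum_{j\ge0,\,l}a_{jl}(t,x)\zeta^je^{il\cdot\omega}$ (see the Appendix). We define

$$\operatorname{Op}(a)=\sum_{j,l}a_{jl}(t,x)\,Z^je_l .$$

Equivalently, $\operatorname{Op}(a)W(t,x)$ is obtained by freezing $(t,x)$ in $a$ and applying to each Fourier mode of $W$ the causal convolution with Laplace symbol $a$ at $z=\mu/\Lambda(\xi)$, $\omega=\omega(\xi)$. So the definition does not depend on the expansion. Left multiplication by functions of $(t,x)$ and right composition with $\omega(D)$ act exactly on symbols.

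We write $P\equiv P'$ when the restriction of $P-P'$ to $\mathcal W$ extends to an operator on $X^0$ with norm at most $C$.

**Proposition 2.1.** *Let $a$ and $b$ be symbols.*

*(i) $\operatorname{Op}(a)$ preserves $\mathcal W$ and is bounded on $X^\sigma$ for $|\sigma|\le2$. The operator $\operatorname{Op}(a)\Lambda$ is bounded from $L^\infty L^2$ to $L^\infty H^{-2}$. These norms are at most $C\sup_t\|a(t)\|_{C^M}$.*

*(ii) We have*

$$\operatorname{Op}(a)\big(\partial_t+\operatorname{Op}(b)\Lambda\big)\equiv\operatorname{Op}\Big(\frac{a(z+b)}{z+1}\Big)L_0,\qquad\big(\partial_t+\operatorname{Op}(b)\Lambda\big)\operatorname{Op}(a)\equiv\operatorname{Op}\Big(\frac{(z+b)a}{z+1}\Big)L_0 .$$

*(iii) Assume that $b$ is scalar and independent of $z$, and that it is either purely imaginary or equal to $1$. For $F\in X^0$, the equation $(\partial_t+\operatorname{Op}(b)\Lambda)W=F$ has a unique solution $W\in\mathcal W$. It belongs to $C([0,T];L^2)$, and $\|W\|_{L^\infty L^2}\le C\sqrt T\|F\|_{X^0}$.*

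## 3. Averaging operators

We fix $V\in\mathfrak B_T$. Suppose that $a(x,k)$ vanishes for $k\notin\Omega_0$, and that $w(x,k)\in\mathbb R^d$ satisfies $|\det\nabla_kw|\ge c>0$ for $k\in\Omega_0$. Then $|\nabla_k(\eta\cdot w)|\ge c'|\eta|$. Repeated integration by parts in $k$ gives, for each $\ell$ and for $M$ large enough,

$$\Big\|\int a\,e^{-i\eta\cdot w}\,dk\Big\|_{C^\ell_x}\le C\langle\eta\rangle^{-\ell}\|a\|_{C^M}.\tag{3.1}$$

The constant depends on $c$ and $\|w\|_{C^M}$. By (A1), this applies to $w=v(t)$ and to small perturbations of it.

**Lemma 3.1.** *If $a(t,x,k)$ is regular and vanishes for $k\notin\Omega_0$, then $\int a\,(z+i\omega\cdot v)^{-1}dk$ is a symbol. In particular, the matrix $\mathsf K$ of the state $(V(t,x),N(t,x,\cdot))$ is a symbol.*

*Proof.* The integral equals $\int_0^\infty e^{-zr}\int a\,e^{-ir\omega\cdot v}\,dk\,dr$. For bounded $z$, we differentiate under the integral sign and use (3.1). Near $z=\infty$, we write

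$$\frac1{z+i\omega\cdot v}=\frac{1-\zeta}{1+\zeta+i(1-\zeta)\,\omega\cdot v},$$

which is smooth near $\zeta=1$. ∎

The same proof shows that $\mathsf K$ depends on the state in a Lipschitz way, for these norms.

**Proposition 3.2.** *Let $T$ be small. Let $\mathcal M,b_1,\dots,b_d,\chi$ be regular matrix functions of $(t,x,k)$, with $\chi=0$ for $k\notin\Omega_0$. Given $W(t,x)$, let $g$ solve*

$$(\mathcal T+\mathcal M)g=\sum_jb_j\partial_jW,\qquad g(0)=0 .$$

*Then, with $\omega\cdot b=\sum_j\omega_jb_j$,*

$$\Big\|\int\chi g\,dk-\operatorname{Op}(\kappa)W\Big\|_{X^0}\le C\|W\|_{X^{-1}},\qquad\kappa=\int\chi\,\frac{i\omega\cdot b}{z+i\omega\cdot v}\,dk .$$

*In particular, $\|\int\chi g\,dk\|_{X^0}\le C\|W\|_{X^0}$.*

*Proof.* Consider the characteristic of $\mathcal T$ passing through $(x,k)$ at time $t$. Set $r=t-t'$, and write its position at time $t'$ as $x-rw$. Thus $w(t,t',x,k)$ is the average of $v$ along the characteristic.

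Duhamel's formula gives

$$\int\chi g\,dk=\sum_\xi e^{ix\cdot\xi}\int_0^tI(t,t',x,\xi)\,\widehat W(t',\xi)\,dt',\qquad I=\int i\xi\cdot a\;e^{-ir\xi\cdot w}\,dk .$$

Here $a_j$ is the product of $\chi(t,x,k)$, of the resolvent of $-\mathcal M$ along the characteristic between $t'$ and $t$, and of the value of $b_j$ on the characteristic at time $t'$. With $a^0_j=(\chi b_j)(t,x,k)$, regularity implies

$$\|a-a^0\|_{C^M}+\|w-v(t)\|_{C^M}\le Cr .$$

Let $I^0$ be the kernel obtained by replacing $(a,w)$ with $(a^0,v(t))$. Let $(a^\theta,w^\theta)$ be the segment from $(a^0,v(t))$ to $(a,w)$. Then

$$I-I^0=\int_0^1\!\!\int i\xi\cdot\Big(a-a^0-ir\,\big[\xi\cdot(w-v)\big]\,a^\theta\Big)e^{-ir\xi\cdot w^\theta}\,dk\,d\theta .$$

By (3.1), $\|I-I^0\|_{C^{d+1}_x}\le Cr|\xi|\langle r\xi\rangle^{-3}$. The $j$-th Fourier coefficient in $x$ of $I-I^0$ is therefore at most $C\langle j\rangle^{-d-1}r|\xi|\langle r\xi\rangle^{-3}$.

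For $\xi\neq0$ we have $\int_0^\infty r|\xi|\langle r\xi\rangle^{-3}dr=C|\xi|^{-1}$. Young's inequality in time, Plancherel's theorem and summation over $j\in\mathbb Z^d$ show that the kernel $I-I^0$ defines a bounded map from $X^{-1}$ to $X^0$.

Finally, for fixed $(t,x)$ and $\xi\ne0$, the Laplace transform of $I^0$ in $r$ is $\kappa$ evaluated at $z=\mu/|\xi|$, $\omega=\xi/|\xi|$. So $I^0$ defines $\operatorname{Op}(\kappa)$, except on the mode $\xi=0$. That mode contributes a bounded map from $X^{-1}$ to $X^0$. ∎

## 4. Analysis of the kinetic moments

### 4.1. Derivatives of top order

**Proposition 4.1.** *Let $T$ be small and $V\in\mathfrak B_T$. Then $\|\rho\|_{X^s}\le C$, and*

$$\|\partial_x^\beta\rho-\operatorname{Op}(\mathsf K)\partial_x^\beta V\|_{X^0}\le C\quad\text{for }|\beta|=s+1 .$$

*Proof.* The argument will not use the condition $V(0)=V^{\rm in}$, and its constants do not increase when $V$ is mollified in $x$. We may thus assume that $V$ is smooth in $x$, and pass to the limit in the sense of distributions at the end. Since $N^{\rm in}\in H^{s+1}$, we then have $N\in C([0,T];H^{s+1})$.

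Let $\mathcal N=(\partial_{x,k}^\gamma N)_{|\gamma|\in\{s,s+1\}}$. Leibniz' rule gives

$$\mathcal T\partial^\gamma N=-\sum_{\gamma'<\gamma}\binom\gamma{\gamma'}\{\partial^{\gamma'}N,\partial^{\gamma-\gamma'}\mathsf H\}.$$

Each term is the product of a derivative of $N$ of order $i\le|\gamma|$ and a derivative of $\mathsf H$ of order $i'$, with $i+i'\le s+3$. There are three cases.

- If $i\ge s$, then $i'\le3$. The term is a component of $\mathcal N$ times a regular function.
- If $i\le s-1$ and $i'\le s$, one of the two orders is at most $(s+3)/2$. We bound that factor in $L^\infty$ and the other in $L^2$. By (2.1), the term is bounded in $L^\infty L^2$.
- If $i'\ge s+1$, then $i\le2$. By Faà di Bruno's formula, the term is a sum of derivatives of $V$ of order $s+1$ or $s+2$ with regular coefficients, plus a remainder bounded in $L^\infty L^2$.

Derivatives of $V$ of order $s+2$ occur only when $\partial^\gamma=\partial_x^\beta$ with $|\beta|=s+1$, and $\gamma'=0$. We obtain

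$$(\mathcal T+\mathcal M)\mathcal N=\mathcal S_2+\mathcal S_1+\mathcal S_0 ,$$

where $\mathcal M$ is regular and the sources are as follows.

- The row of $\mathcal S_2$ indexed by $\partial_x^\beta$, $|\beta|=s+1$, is $\sum_j\partial_{k_j}N\,\partial_VH\,\partial_j\partial_x^\beta V$. Its other rows vanish.
- $\mathcal S_1$ is linear in $\nabla^{s+1}V$, with regular coefficients.
- $\mathcal S_0$ is bounded in $L^\infty L^2$.

Accordingly, write $\mathcal N=g_2+g_1+g_0$, where $g_0$ carries the initial value. An energy estimate bounds $g_0$ in $L^\infty L^2$. Proposition 3.2 with $W=\nabla^sV$ bounds the moments of $g_1$ in $X^0$. For $g_2$, we use the same proposition with $W=\nabla^{s+1}V$, which is bounded in $X^{-1}$.

Hence, for every regular weight $\chi$ vanishing for $k\notin\Omega_0$, and up to terms bounded in $X^0$,

$$\int\chi\,\partial_x^\beta N\,dk=\begin{cases}0,&|\beta|=s,\\[1mm] \operatorname{Op}\Big(\displaystyle\int\chi\,\partial_VH\,\frac{i\omega\cdot\nabla_kN}{z+i\omega\cdot v}\,dk\Big)\partial_x^\beta V,&|\beta|=s+1.\end{cases}\tag{4.1}$$

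For $|\beta|=s$, the difference $\partial^\beta\rho-\int\varphi\,\partial^\beta N\,dk$ is bounded in $L^\infty L^2$. For $|\beta|=s+1$, up to terms bounded in $L^\infty L^2$,

$$\partial^\beta\rho=\Big(\int\partial_V\varphi\,N\,dk\Big)\partial^\beta V+\int\varphi\,\partial^\beta N\,dk+\sum_j\beta_j\int\partial_j[\varphi(V,k)]\,\partial^{\beta-\mathbf 1_j}N\,dk ,$$

where $\mathbf 1_j$ is the $j$-th unit multi-index. Both claims follow from (4.1). ∎

We now introduce the linear operators

$$\mathcal A=\sum_j\big(A_j+B_j\operatorname{Op}(\mathsf K)\big)\partial_j=\operatorname{Op}(E-z)|D|,\qquad L=\partial_t+\mathcal A .$$

They commute with complex conjugation, since $\mathsf K(\bar z,-\omega)=\overline{\mathsf K(z,\omega)}$. Moreover $\mathcal A\equiv\operatorname{Op}(E-z)\Lambda$.

**Corollary 4.2.** *The remainder $\mathcal R(V)=\mathcal A\Lambda^sV-\Lambda^s\mathcal F(V)$ satisfies $\|\mathcal R(V)\|_{X^0}\le C$.*

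*Proof.* The pair $(V,\rho)$ is bounded in $X^s\cap L^\infty W^{1,\infty}$. Moser's commutator estimate and Proposition 4.1 show that $\partial^\alpha\mathcal F(V)-\mathcal A\partial^\alpha V$ is bounded in $X^0$ for $|\alpha|=s$.

Let $P_0$ be the projection on the zero mode. Then

$$\Lambda^s=P_0+\sum_{|\alpha|=s}r_\alpha\,\partial^\alpha,\qquad r_\alpha=\frac{s!}{\alpha!}\big(-i\omega(D)\big)^\alpha .$$

Each $r_\alpha$ is scalar and commutes with $\partial_t$. Proposition 2.1(ii) therefore gives $r_\alpha\mathcal A\equiv\mathcal Ar_\alpha$. Since $\mathcal AP_0=0$ and $P_0\mathcal F(V)$ is bounded, the result follows. ∎

### 4.2. Differences

Let $\tilde V$ be a second field with values in $\mathcal O_0$. Let $\tilde N$ be a solution of the associated Vlasov equation, supported in $\mathbb T^d\times\Omega_1$. We assume that both are bounded in $L^\infty H^{s-1}$, and constants may depend on this bound. We write $\delta V=\tilde V-V$, and similarly for the other quantities.

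**Proposition 4.3.** *With norms taken on $(0,t)$, for any $t\le T$,*

$$\|\delta\rho\|_{X^0}+\|\nabla\delta\rho-\operatorname{Op}(\mathsf K)\nabla\delta V\|_{X^0}\le C\big(\|\delta N^{\rm in}\|_{H^1}+\|\delta V\|_{X^0}\big).$$

*Proof.* We have

$$\mathcal T\delta N=-\{\tilde N,\delta\mathsf H\}=-\{N,\partial_VH\,\delta V\}+q_1,\qquad\delta\rho=\Big(\int\partial_V\varphi\,N\,dk\Big)\delta V+\int\varphi\,\delta N\,dk+q_2 .$$

The remainders are quadratic. With $\ell=d+2$,

$$\|q_1\|_{H^1}+\|q_2\|_{H^1}\le C\big(\|\delta V\|_{H^\ell}^2+\|\delta N\|_{H^\ell}^2\big).$$

The transport equation gives $\|\delta N(t)\|_{H^\ell}\le C\|\delta N^{\rm in}\|_{H^\ell}+C\int_0^t\|\delta V\|_{H^{\ell+1}}$. We also have $\|F\|_{H^{\ell+1}}^2\le C\|F\|_{L^2}\|F\|_{H^{2\ell+2}}$, and $2\ell+2\le s-1$. Therefore

$$\|q_1(t)\|_{H^1}+\|q_2(t)\|_{H^1}\le C\Big(\|\delta N^{\rm in}\|_{L^2}+\|\delta V(t)\|_{L^2}+\int_0^t\|\delta V\|_{L^2}\Big).$$

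The vector $(\delta N,\nabla_{x,k}\delta N)$ solves a system of the same form as $\mathcal N$ in the previous proof, with $s$ replaced by $0$ and $V$ by $\delta V$ in the sources. Its source $\mathcal S_0$ consists of $q_1$, $\nabla q_1$ and regular multiples of $\delta V$. Proposition 3.2 gives the corresponding version of (4.1), and the claim follows. ∎

## 5. Analysis of the linear operator

### 5.1. Partial fractions

**Lemma 5.1.** *Let $\delta$ and $T$ be small and $V\in\mathfrak B_T$. There are $r\ge0$ and regular, purely imaginary functions $z_1,\dots,z_r$ of $(t,x,\omega)$ with the following property. Setting $z_0=-1$, there are symbols $\Pi_j,q_j,q_j'$, $0\le j\le r$, such that*

$$E\Pi_j=(z-z_j)q_j,\qquad\Pi_jE=(z-z_j)q_j',\qquad\sum_jq_j=\sum_jq_j'=I .$$

*For $j\ge1$, $\Pi_j$ does not depend on $z$.*

*Proof.* **Step 1: the transported modes.** The symbol $\mathcal E=E/(z+1)$ equals $I$ at $\zeta=1$. Let $\zeta_*$ be the image of $-i\omega\cdot u$. By (2.3), $\mathcal E=\mathcal E(\zeta_*)+(\zeta-\zeta_*)\mathcal E_1$ for some symbol $\mathcal E_1$.

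We expand determinants by columns and use (A2). This shows that $\det\mathcal E$ is divisible by $(\zeta-\zeta_*)^p$, and that the adjugate matrix is divisible by $(\zeta-\zeta_*)^{p'}$, where $p'=\max(p-1,0)$. We obtain symbols

$$\Delta=\frac{\det\mathcal E}{(\zeta-\zeta_*)^{p'}},\qquad\Gamma=\frac{\operatorname{adj}\mathcal E}{(\zeta-\zeta_*)^{p'}},\qquad\mathcal E\Gamma=\Gamma\mathcal E=\Delta I .$$

The zeros of $\Delta$ in $\mathbb D$ are those of $\mathscr D$, together with $\zeta_*$ if $p\ge1$.

**Step 2: persistence of the zeros.** Fix $(x_0,\omega_0)$, and let $\Delta^0$ be the function associated with $(V^0,N^0)$ at this point. By (P), its zeros are simple, hence finite in number, and lie on the unit circle.

Around each zero $\zeta^0$, choose a small disc $B$ such that $|\partial_\zeta\Delta^0-\partial_\zeta\Delta^0(\zeta^0)|\le|\partial_\zeta\Delta^0(\zeta^0)|/4$ on the convex set $B\cap\mathbb D$.

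Let $\delta$ and $T$ be small, and $(x,\omega)$ close to $(x_0,\omega_0)$. Then $\Delta(t,x,\cdot,\omega)$ is $C^1$-close to $\Delta^0$. It is therefore injective on each $B\cap\mathbb D$, with $|\partial_\zeta\Delta|\ge c$ there, and it is bounded away from zero outside the discs. We claim that each disc contains a zero on the unit circle.

If $\zeta^0$ is the transported zero, then $\zeta_*(t,x,\omega)$ is such a zero.

Otherwise $\zeta^0$ is non-resonant. The support of $N(t)$ is close to the closed set $\operatorname{supp}N^0$. So the formula for $E$ defines a holomorphic function on a fixed disc centered at the corresponding point of $i\mathbb R$, for all the nearby parameters. By Rouché's theorem, $\det E$ has exactly one zero in this disc, provided the disc is small. Since $E(-\bar z,\omega)=-\overline{E(z,\omega)}$, this zero is imaginary. The claim is proved.

By compactness, finitely many points $(x_0,\omega_0)$ suffice, and this fixes $\delta$ and an upper bound for $T$. The number $r$ of zeros is locally constant, hence constant. (When $d=1$, we also use $E(\bar z,-\omega)=\overline{E(z,\omega)}$.)

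Ordering the zeros along $i\mathbb R$ gives continuous functions $z_1,\dots,z_r$, with images $\zeta_j$. They are uniformly bounded and separated. They are regular by the implicit function theorem. Indeed, it applies to $\operatorname{Re}(\Delta(e^{i\theta})/c_0)$, where $c_0$ is the value of $\partial_\theta[\Delta(e^{i\theta})]$ at the zero considered.

**Step 3: the decomposition.** Set

$$\tilde\Pi_j=\frac{\Gamma(\zeta_j)}{\partial_\zeta\Delta(\zeta_j)},\qquad\Pi_0=\frac\Gamma\Delta-\sum_{j=1}^r\frac{\tilde\Pi_j}{\zeta-\zeta_j}.$$

Write $\Delta=(\zeta-\zeta_j)\Delta_j$. The symbol $\Delta_j$ is bounded away from zero near $\zeta_j$, and $\Gamma-\Delta_j\tilde\Pi_j$ vanishes at $\zeta_j$. By (2.3), $\Pi_0$ is a symbol.

We have $\mathcal E(\zeta_j)\tilde\Pi_j=\tilde\Pi_j\mathcal E(\zeta_j)=0$. So the following are symbols too:

$$q_j=\frac{\mathcal E\tilde\Pi_j}{\zeta-\zeta_j},\qquad q_j'=\frac{\tilde\Pi_j\mathcal E}{\zeta-\zeta_j}\quad(j\geq1),\qquad q_0=\mathcal E\Pi_0,\qquad q_0'=\Pi_0\mathcal E .$$

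Both families add up to $I$. Since $\zeta-\zeta_j=2(z-z_j)/((z+1)(z_j+1))$, the lemma holds with $\Pi_j=(z_j+1)\tilde\Pi_j/2$ for $j\ge1$. ∎

### 5.2. Solving the linear equation

**Proposition 5.2.** *Let $\delta$ and $T$ be small and $V\in\mathfrak B_T$. For each $F\in X^0$, there is a unique $W\in\mathcal W$ with $LW=F$. It belongs to $C([0,T];L^2)$, and*

$$\|W\|_{L^\infty L^2}\le C\sqrt T\,\|F\|_{X^0}.$$

*The same holds on every shorter interval $(0,t)$.*

*Proof.* Let $L_j=\partial_t-\operatorname{Op}(z_j)\Lambda$. Let $G_j:X^0\to\mathcal W$ be the solution operator given by Proposition 2.1(iii). Its norm on $X^0$ is at most $CT$. Lemma 5.1 and Proposition 2.1(ii) give

$$L\operatorname{Op}(\Pi_j)\equiv\operatorname{Op}(q_j)L_j,\qquad\operatorname{Op}(\Pi_j)L\equiv L_j\operatorname{Op}(q_j').\tag{5.1}$$

Set $P=\sum_j\operatorname{Op}(\Pi_j)G_j$. By the first relation and $\sum q_j=I$, we have $\|LP-I\|_{X^0\to X^0}\le CT$. For small $T$, the function $W=P(LP)^{-1}F$ is thus a solution.

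For $j\ge1$, $\operatorname{Op}(\Pi_j)$ acts at fixed time and is bounded on $L^2$. For $j=0$, we expand $\Pi_0$ and use that $G_0$ commutes with $Z$ and $e_l$. It follows that $P$ maps $X^0$ to $C([0,T];L^2)$ with norm at most $C\sqrt T$.

Assume now that $W\in\mathcal W$ and $LW=0$. The second relation in (5.1) gives $\|L_j\operatorname{Op}(q_j')W\|_{X^0}\le C\|W\|_{X^0}$. Hence $\|\operatorname{Op}(q_j')W\|_{X^0}\le CT\|W\|_{X^0}$. Summing over $j$ gives $W=0$ if $T$ is small. ∎

## 6. End of the proof of Theorem 1.2

### 6.1. Existence

Let $V\in\mathfrak B_T$. Since $V^{\rm in}\in H^{s+1}$, Corollary 4.2 shows that $\mathcal R(V)-\mathcal A\Lambda^sV^{\rm in}$ is bounded in $X^0$. Let $W\in\mathcal W$ solve

$$LW=\mathcal R(V)-\mathcal A\Lambda^sV^{\rm in},$$

and set $\Phi(V)=V'=V^{\rm in}+\Lambda^{-s}W$. This function is real, by uniqueness. It satisfies

$$\partial_tV'+\mathcal F(V)=\Lambda^{-s}\mathcal A\Lambda^s(V-V').\tag{6.1}$$

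By Proposition 5.2, $V'\in C([0,T];H^s)$ and $\|V'-V^{\rm in}\|_{L^\infty H^s}\le C(R_1,R_2)\sqrt T$. For small $T$, this gives $\|V'\|_{L^\infty H^s}\le R_1$.

The quantity $\sup_t\|(E-z)(t)\|_{C^M}$ is bounded in terms of $R_1$ alone. Hence (6.1), (2.2) and Proposition 2.1(i) give $\|\partial_tV'\|_{L^\infty H^{s-2}}\le C(R_1)$, with a constant that does not involve $R_2$. We take this constant as $R_2$, and then choose $T$. Thus $\Phi$ maps $\mathfrak B_T$ into itself.

The set $\mathfrak B_T$ is nonempty, convex and compact in $C([0,T];L^2)$. Let us check that $\Phi$ is continuous for this topology.

If $V_i\to V$ in $\mathfrak B_T$, then $V_i\to V$ in $C([0,T];H^{s-1})$ and $N_i\to N$ in $C([0,T];H^{s-2})$. The symbols converge in $L^\infty_tC^M$, so $\mathcal A_i\to\mathcal A$ as operators from $X^{-1}$ to $X^{-2}$. Any limit point $V'$ of $\Phi(V_i)$ therefore satisfies (6.1). That equation shows that $\Lambda^s(V'-V^{\rm in})\in\mathcal W$. By uniqueness in Proposition 5.2, $V'=\Phi(V)$.

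Schauder's theorem provides a fixed point. By (6.1), it solves (HK), and it has the stated regularity and bounds.

### 6.2. Stability and uniqueness

Let $(V,N)$ be a solution constructed above. Let $(\tilde V,\tilde N)$ be a solution as in Section 4.2. Subtracting the equations gives

$$\Big|\partial_t\delta V+\sum_j(A_j\partial_j\delta V+B_j\partial_j\delta\rho)\Big|\le C\big(|\delta V|+|\delta\rho|\big).$$

By Proposition 4.3, on each interval $(0,t)$,

$$\|L(\delta V-\delta V^{\rm in})\|_{X^0}\le C\big(\|\delta V^{\rm in}\|_{H^1}+\|\delta N^{\rm in}\|_{H^1}+\|\delta V\|_{X^0}\big).$$

Proposition 5.2 then yields

$$\|\delta V(t)\|_{L^2}^2\le C\Big(\|\delta V^{\rm in}\|_{H^1}^2+\|\delta N^{\rm in}\|_{H^1}^2+\int_0^t\|\delta V\|_{L^2}^2\Big).$$

Grönwall's lemma gives the estimate for $\delta V$ in (1.1).

Next, $\mathcal T\delta N=-\{\tilde N,\delta\mathsf H\}$, and the right-hand side is bounded by $C\|\delta V\|_{L^2}$ in $H^{-1}$. The flow of $\mathcal T$ preserves volume and acts boundedly on $H^1$, hence on $H^{-1}$. This proves (1.1).

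Finally, consider any solution in the class of the theorem with the same datum as $(V,N)$. Suppose that the two agree on $[0,t_1]$, with $0\le t_1<T$. By continuity, the second one satisfies the assumptions of Section 4.2 on a slightly longer interval. The estimate above shows that they agree there. So they agree on $[0,T]$. ∎

## 7. Ill-posedness: proof of Theorem 1.3

Assume that $T,\delta,C$ exist. By the equations, $(V,N)$ has any prescribed finite number of bounded derivatives in $(t,x,k)$ if $m$ is large. The number used below depends only on $d$ and $q$. We cut off $H$ and $\varphi$ away from the range of $V$ and the support of $N$.

### 7.1. Linearization

Take $\tilde V^{\rm in}=V^0+\varepsilon W^{\rm in}$, where $W^{\rm in}$ is a real trigonometric polynomial. By interpolation, the differences of the solutions are $O(\varepsilon^{3/4})$ in $L^\infty_tC^1$. Quadratic terms are thus $O(\varepsilon^{3/2})$. The characteristics converge uniformly, so the supports remain in a fixed compact set.

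The difference quotients then have a weak limit point $Y=(W,F)$ which satisfies

$$\partial_tY+\sum_j\mathbb A_j\partial_jY+\mathbb BY=0,\qquad Y(0)=(W^{\rm in},0),\qquad\|Y\|_{L^\infty(L^2\times H^{-1})}\le C\|W^{\rm in}\|_{H^q}.\tag{7.1}$$

By linearity, such a solution also exists for complex $W^{\rm in}$. The coefficients are operators in the variable $k$, depending on $(t,x)$:

$$\mathbb A_jY=\Big(A_jW+B_j\int\big(\partial_V\varphi\,W\,N+\varphi F\big)\,dk,\ \ v_jF-\partial_{k_j}N\,\partial_VH\,W\Big).$$

The operator $\mathbb B$ consists of multiplications, integrals in $k$, and the term $-\nabla_x\mathsf H\cdot\nabla_kF$.

Let $\mathfrak E_r=\mathbb C^n\times C^r_b(\mathbb R^d_k)$. The transposes ${}^t\mathbb A_j$ are bounded on $\mathfrak E_r$. The operator $\mathbb B'=\sum_j\partial_j{}^t\mathbb A_j-{}^t\mathbb B$ maps $\mathfrak E_{r+1}$ to $\mathfrak E_r$.

### 7.2. The frozen problem

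Set $\mathbb G(\eta)=-i\sum_j\eta_j\,{}^t\mathbb A_j(0,x_0)$. For $\operatorname{Re}\mu>0$, the kinetic block of $\mu-\mathbb G(\eta)$ is the invertible multiplication by $\mu+i\eta\cdot v$. Its Schur complement is $|\eta|\,{}^tE(\mu/|\eta|,\eta/|\eta|)$. The spectrum of $\mathbb G(\eta)$ in $\{\operatorname{Re}\mu>0\}$ therefore consists of eigenvalues given by the zeros of $\det E$, and does not depend on $r$.

By Hurwitz' theorem, the set of unstable directions is open. It thus contains the direction of some $\eta_0\in\mathbb Z^d\setminus\{0\}$. Let $\mu$ be an eigenvalue of $\mathbb G(\eta_0)$ with maximal real part $\gamma>0$. It has an eigenvector $\psi=(\psi_V,\psi_N)$ with $\psi_V\ne0$ and $\psi_N$ smooth.

Set $J=q+d+2$ and $\epsilon=\gamma/(4J)$. By the spectral radius formula and bounded perturbation, there is a ball $B$ centered at $\eta_0$ such that

$$\|e^{\tau\mathbb G(\eta)}\|_{\mathfrak E_r\to\mathfrak E_r}\le Ce^{(\gamma+\epsilon)\tau},\qquad\tau\ge0,\quad\eta\in B,\quad r\le J+1 .\tag{7.2}$$

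By Duhamel's formula, derivatives in $\eta$ obey the same bound up to powers of $1+\tau$.

### 7.3. A wave packet for the adjoint equation

Let $\lambda\in\mathbb N$ be large. Set $\tau=\lambda t$, $y=\lambda(x-x_0)$ and $\tau_1=(J/\gamma)\log\lambda$.

We pair $Y$ with test functions $\Psi(\tau,y,k)$ by integrating over $y\in\mathbb R^d$ and over $k$. Summing over the periods in $x$, we get

$$|\langle Y,\Psi\rangle|\le C\lambda^{d+1}\|Y\|_{L^2\times H^{-1}}[\Psi],\qquad[\Psi]=\sup_y\langle y\rangle^{d+1}\big(\|\Psi\|_{\mathfrak E_1}+\|\nabla_y\Psi\|_{\mathfrak E_1}\big).\tag{7.3}$$

Equation (7.1) gives $\frac d{d\tau}\langle Y,\Psi\rangle=\langle Y,\mathcal P\Psi\rangle$, where $\mathcal P=\partial_\tau+\sum_j{}^t\mathbb A_j\partial_{y_j}+\lambda^{-1}\mathbb B'$. By Taylor's formula at $(0,x_0)$,

$$\mathcal P=\sum_{j<J}\lambda^{-j}\mathcal P_j+\lambda^{-J}\mathcal P^\sharp,\qquad\mathcal P_0=\partial_\tau+\sum_j{}^t\mathbb A_j(0,x_0)\partial_{y_j}.$$

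For $j\ge1$, $\mathcal P_j$ has order one in $(y,k)$ and coefficients polynomial in $(\tau,y)$. The operator $\mathcal P^\sharp$ also has order one. Its coefficients and their first derivatives are $O((1+\tau+|y|)^J)$.

Choose $\theta\in C^\infty_c(B)$ with $\theta(\eta_0)=1$, and define

$$\Psi_0=\int e^{-i\eta\cdot y}\theta(\eta)\,e^{(\tau_1-\tau)\mathbb G(\eta)}\psi\,d\eta .$$

Then $\mathcal P_0\Psi_0=0$. For $1\le j<J$, solve

$$\mathcal P_0\Psi_j=-\sum_{i=1}^j\mathcal P_i\Psi_{j-i},\qquad\Psi_j(\tau_1)=0 .$$

Multiplication by $y$ is differentiation in $\eta$, so all Fourier transforms remain supported in $\operatorname{supp}\theta$. By induction and (7.2), each $\eta$-derivative of $\widehat\Psi_j$ is bounded in $\mathfrak E_{J+1-j}$ by $C(1+\tau_1)^Ce^{(\gamma+\epsilon)(\tau_1-\tau)}$.

Let $\Psi=\sum_{j<J}\lambda^{-j}\Psi_j$. Since $e^{(\gamma+2\epsilon)\tau_1}=\lambda^{J+1/2}$, we obtain

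$$[\Psi(\tau_1)]\le C,\qquad\sup_{0\le\tau\le\tau_1}[\mathcal P\Psi]\le C\lambda^{1/2},\qquad\widehat\Psi(0,\eta_0)=e^{\mu\tau_1}\psi+O(\lambda^{J-1/2}).$$

Take $W^{\rm in}=w\,e^{i\lambda\eta_0\cdot(x-x_0)}$, with $w\cdot\psi_V=1$. The last relation gives $|\langle Y,\Psi\rangle(0)|\ge c\lambda^J$ for large $\lambda$.

On the other hand, $\tau_1/\lambda\le T$ for large $\lambda$. So (7.1) and (7.3) give

$$|\langle Y,\Psi\rangle(0)|\le C\lambda^{q+d+1}\big(1+\tau_1\lambda^{1/2}\big)\le C\lambda^{J-1/2}\log\lambda .$$

This is a contradiction. ∎

## 8. Wave–current interaction: proof of Theorem 1.5

As a function of $r=|k|$, $\sigma$ is a multiple of the geometric mean of $r$ and $\tanh(hr)$. Hence $\sigma_r>0$ and $\sigma_{rr}<0$. The eigenvalues of $\nabla^2_k\sigma$ are $\sigma_{rr}$ and $\sigma_r/r$, which proves (A1). Also, $k\mapsto c$ is a diffeomorphism onto its image, and $|c|<\sqrt{gh}$.

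### 8.1. The dispersion functions

Write $z+i\omega\cdot U=-i\nu$, so that $\operatorname{Re}z=\operatorname{Im}\nu$. The subscripts $\parallel$ and $\perp$ denote components along $\omega$ and $\omega^\perp$. Set

$$\langle F\rangle=\int F\,\frac{\omega\cdot\nabla_kN}{c_\parallel-\nu}\,dk,\qquad\varpi_1=\int\partial_h^2\sigma\,N\,dk .$$

For a mode $(\delta h,\delta U)$, let $\psi=k\cdot\delta U+\sigma_h\delta h$. Then

$$(c_\parallel-\nu)\,\delta N=\psi\,\omega\cdot\nabla_kN,\qquad\delta Q=\langle k\psi\rangle,\qquad\delta\varpi=\langle\sigma_h\psi\rangle+\varpi_1\delta h .$$

**The model (VF).** The $\omega^\perp$ component of the momentum equation is $(z+i\omega\cdot(U+Q/h))\,\delta U_\perp$. This gives (A2) with $u=U+Q/h$. The remaining $2\times2$ block gives

$$\mathscr D=\big(h+\langle k_\parallel^2\rangle\big)\big(g+\varpi_1+\langle\sigma_h^2\rangle\big)-\big(\nu-\langle k_\parallel\sigma_h\rangle\big)^2 .\tag{8.1}$$

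**The model (RS).** We use $c_\parallel\delta N=\nu\,\delta N+\psi\,\omega\cdot\nabla_kN$ and integrate by parts in $k$. This gives

$$\delta S\,\omega=\nu\,\delta Q-Q\,\delta U_\parallel+\omega\,(h\,\delta\varpi-Q\cdot\delta U).$$

Up to a factor $i$, the mass row is $-\nu\,\delta h+h\,\delta U_\parallel$. Multiply the momentum rows by $h$ and add $Q/h$ times the mass row. They become

$$-\nu\Big(h\,\delta U-\delta Q+\frac Qh\,\delta h\Big)+\omega\big(gh\,\delta h+h\,\delta\varpi-Q\cdot\delta U\big).$$

The $\omega^\perp$ component is a multiple of $\nu$. This gives (A2) with $u=U$.

We eliminate $\delta U_\parallel=\nu\,\delta h/h$. Then $\psi=a\,\delta h+k_\perp\delta U_\perp$, with $a=\sigma_h+\nu k_\parallel/h$. Set

$$\alpha=gh-\nu^2-\frac{2\nu Q_\parallel}h+h\varpi_1+h\langle a^2\rangle,\qquad\beta=\langle ak_\perp\rangle-\frac{Q_\perp}h,\qquad\alpha'=1-\frac{\langle k_\perp^2\rangle}h .$$

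The two remaining rows are $\alpha\,\delta h+h\beta\,\delta U_\perp$ and $-\nu\,(-\beta\,\delta h+h\alpha'\delta U_\perp)$. The normalization is fixed by the case $N=0$, and we find

$$\mathscr D=\alpha\alpha'+\beta^2 .\tag{8.2}$$

### 8.2. Broad spectra

Fix $x$, and let $\ell$ be the diameter of the support of $N=N^0(x,\cdot)$. Let $F(k)$ be smooth. We change variables from $k$ to $c$ and integrate in $c_\perp$. This gives

$$\langle F\rangle=\int_{\mathbb R}\frac{\gamma(r)}{r-\nu}\,dr ,$$

where $\gamma$ is supported in an interval of length at most $C\ell$, and $\|\gamma'\|_{L^\infty}\le C\ell\|\nabla_k^2N\|_{L^\infty}$.

The Cauchy integral of such a function is bounded by $C\ell\|\gamma'\|_{L^\infty}$, uniformly in $\nu$. Thus $|\langle F\rangle|\le C\varepsilon_0$. We also have $|Q|+|\varpi_1|\le C\varepsilon_0$. For both models, it follows that

$$|\mathscr D-(gh-\nu^2)|\le C\varepsilon_0(1+|\nu|^2).$$

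On the given ranges of $h$ and $k$, $|c|$ stays below $\sqrt{gh}$ by a fixed amount. So $\mathscr D$ is holomorphic, and satisfies the same bound, on two discs of fixed radius centered at $\pm\sqrt{gh}$.

For small $\varepsilon_0$, there is no zero with $\operatorname{Im}\nu\ge0$ outside these discs. By Rouché's theorem, there is exactly one zero in each disc. These zeros are real, since $\mathscr D(\bar\nu)=\overline{\mathscr D(\nu)}$ on the discs. They differ from all the values of $c_\parallel$, and from the transport speed, which is $0$ or $Q_\parallel/h$. This proves (i).

### 8.3. Narrow spectra

Fix $\omega$, and set $\nu=c_\parallel(k_0)+\sqrt{\mathfrak a}\,y$ with $\operatorname{Im}y>0$. Let $\mathfrak a\to0$ and $\ell^2/\mathfrak a\to0$. Integrating by parts, we get

$$\langle F\rangle=-\int N\,\omega\cdot\nabla_k\Big(\frac F{c_\parallel-\nu}\Big)\,dk\ \longrightarrow\ F(k_0)\,\frac{\sigma''}{y^2},\qquad\sigma''=\omega\cdot\nabla_k^2\sigma(k_0)\,\omega ,$$

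locally uniformly in $y$. From now on, everything is evaluated at $(h_0,k_0)$.

Let $\Theta=gh-c_\parallel^2>0$. In (8.1) and (8.2), the terms in $y^{-4}$ cancel. We find that $\mathscr D\to\Theta+\mathfrak b\,\sigma''/y^2$, where

$$\mathfrak b_{\rm VF}=gk_\parallel^2+2\sigma_hc_\parallel k_\parallel+h\sigma_h^2,\qquad h\,\mathfrak b_{\rm RS}=(h\sigma_h+c_\parallel k_\parallel)^2-\Theta k_\perp^2 .$$

If $\mathfrak b\sigma''>0$, the limit has a zero with $\operatorname{Im}y>0$. Hurwitz' theorem then gives (ii). It remains to find such a direction.

For (VF), take $\omega\perp k_0$. Then $\mathfrak b=h\sigma_h^2>0$ and $\sigma''=\sigma_r/r>0$.

For (RS), let $\vartheta$ be the angle between $\omega$ and $k_0$. Then

$$\sigma''=\frac{\sigma_r}r\sin^2\vartheta-|\sigma_{rr}|\cos^2\vartheta,\qquad h\,\mathfrak b=(h\sigma_h+r\sigma_r)^2\cos^2\vartheta-(ghr^2-h^2\sigma_h^2)\sin^2\vartheta .$$

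Since $h\sigma_h\le\sigma/2$ and $\sigma^2\le ghr^2$, we have $ghr^2-h^2\sigma_h^2>0$. So $\mathfrak b\sigma''>0$ whenever $\tan^2\vartheta$ lies strictly between

$$t_1=\frac{r|\sigma_{rr}|}{\sigma_r}\qquad\text{and}\qquad t_2=\frac{(h\sigma_h+r\sigma_r)^2}{ghr^2-h^2\sigma_h^2}.$$

These are analytic functions of $hr\in(0,\infty)$. The pair $(t_1,t_2)$ tends to $(0,3)$ as $hr\to0$, and to $(1/2,0)$ as $hr\to\infty$. Hence $t_1=t_2$ for only finitely many values of $hr$. This proves (ii). ∎

## Appendix. Proof of Proposition 2.1

**Expansion of symbols.** Extend $a$ to $\omega\in\mathbb R^d$ as $\chi(|\omega|)\,a(\omega/|\omega|)$, where $\chi$ is supported in $(1/2,2)$ and $\chi(1)=1$. Expand it in Fourier series on $(-\pi,\pi)^d$ and in Taylor series in $\zeta$. For $M$ large depending on $d$,

$$\sum_{j,l}(1+j+|l|)\,\|a_{jl}\|_*\le C,\qquad\|b\|_*=\|b\|_{L^\infty C^{d+3}}+\|\partial_tb\|_{L^\infty}.\tag{A.1}$$

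The part of this sum without time derivatives is bounded by $C\sup_t\|a(t)\|_{C^M}$.

**Proof of (i).** Boundedness on $X^\sigma$ follows from (A.1) and $\|Z^je_l\|\le1$. On $\mathcal W$, the operator $Z$ commutes with $\partial_t$. Thus $\operatorname{Op}(a)$ preserves $\mathcal W$, and

$$\partial_t\operatorname{Op}(a)\equiv\operatorname{Op}(a)\,\partial_t .\tag{A.2}$$

For the last bound, write $Z^j=I-2G_0\Lambda(I+Z+\dots+Z^{j-1})$. Then use that $G_0$ maps $X^{-2}$ to $L^\infty H^{-2}$ with norm at most $\sqrt T$.

**Proof of (ii).** For $\xi,\eta\in\mathbb Z^d$, we have

$$|\Lambda(\xi)-\Lambda(\eta)|\le|\xi-\eta|,\qquad|e_l(\xi)-e_l(\eta)|\,\Lambda(\eta)\le C|l|\,|\xi-\eta| .$$

So for a function $b(t,x)$, the operators $[\Lambda,b]$ and $[e_l,b]\Lambda$ are bounded on $L^2$ at each time. Their norms are at most $C\|b\|_*$ and $C|l|\,\|b\|_*$.

Let $b'=\partial_tb+[\Lambda,b]$. From $[L_0,b]=b'$, we deduce $[G_0,b]=-G_0b'G_0$. Hence

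$$[Z,b]\Lambda=-2\big([\Lambda,b]-\Lambda G_0\,b'\big)\,\Lambda G_0 .$$

This operator is bounded on $X^0$, because $\Lambda G_0=(I-Z)/2$ is. Since $Z$, $e_l$ and $\Lambda$ commute, a telescoping sum gives

$$\|[Z^je_l,b]\Lambda\|_{X^0\to X^0}\le C(j+|l|)\,\|b\|_* .$$

Summing with (A.1), we obtain, for any two symbols,

$$\operatorname{Op}(a)\operatorname{Op}(b)\Lambda\equiv\operatorname{Op}(ab)\Lambda,\qquad\Lambda\operatorname{Op}(a)\equiv\operatorname{Op}(a)\Lambda .\tag{A.3}$$

Finally, $\partial_t=\frac12(I+Z)L_0$ and $\Lambda=\frac12(I-Z)L_0$ on $\mathcal W$. This gives the exact identity

$$\operatorname{Op}(a)\,\partial_t+\operatorname{Op}(b)\Lambda=\operatorname{Op}\Big(\frac{az+b}{z+1}\Big)L_0 .$$

Together with (A.2) and (A.3), it proves (ii).

**Proof of (iii).** The case $b=1$ follows from the formula for $G_0$.

If $b$ is purely imaginary, then $\operatorname{Op}(b)\Lambda=\sum_lb_l(t,x)e_l\Lambda$ acts at fixed time. By the commutator bounds above, its sum with its adjoint is bounded on $L^2$. Its commutators with spatial mollifiers $J_\varepsilon$ are bounded on $L^2$ uniformly in $\varepsilon$, and tend strongly to zero.

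Friedrichs' method then applies. Energy estimates for $\partial_t+J_\varepsilon\operatorname{Op}(b)\Lambda J_\varepsilon$ give a weak solution in $\mathcal W$. For any solution $W\in\mathcal W$, the energy estimate shows that $J_\varepsilon W$ is a Cauchy family in $C([0,T];L^2)$, and that $\|W(t)\|_{L^2}\le C\int_0^t\|F\|_{L^2}$. This gives continuity, uniqueness and the stated bound. ∎
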